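# Fedosov contractions of a dg manifold from a single Koszul homotopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao, Stiénon and Xu proved that the complexes of polyvector fields, forms, polydifferential operators and polyjets of a Fedosov dg Lie algebroid contract onto those of the underlying dg manifold, with injections that respect all calculus operations. We give a short proof that uses no homological perturbation. We construct one contraction, on functions, which is linear over the dg algebra of the manifold. The four required contractions follow by applying ⊗ and Hom. We also show that the projections are multiplicative and that the connection need not be torsion-free.

## 1. Introduction

### Previous results

Building on Fedosov's method [Fe], Dolgushev [Do1, Do2] resolved the polyvector fields, forms, polydifferential operators and polyjets of a manifold by their fibrewise formal versions. Cattaneo and Felder [CF] treated polyvector fields and polydifferential operators on graded manifolds. Contractions were obtained by homological perturbation for functions on graded manifolds in [LS], and for Lie pairs in [BSX]. More recently, Cattaneo and Jiang [CJ] showed that jet prolongation is a weak equivalence in the setting of non-positively graded dg manifolds.

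The theorem for all four complexes of an arbitrary dg manifold $(\mathcal M,Q)$, with all their operations, is the main result of Liao, Stiénon and Xu [LSX]. It underlies their Duflo–Kontsevich theorem [LSX2]. To my knowledge theirs is the only proof. It occupies §§4–6 of [LSX] and has three stages.

1. Homological perturbation gives contractions for the graded manifold $\mathcal M$.
2. The resulting injections are characterized by initial value problems. They are then shown to preserve the Cartan operations, a Hopf algebroid structure and a formal groupoid structure, and a functoriality theorem from a companion paper is applied.
3. A second perturbation introduces $Q$ and the Hochschild differentials.

### What is new

The main new step is Proposition 3. Instead of retracting the Fedosov manifold onto its zero section and then correcting for $Q$, we retract it onto **the graph of $Q$**. The ideal of this graph is locally generated by coordinates $u^i$ and their images under the *full* differential. A Koszul homotopy therefore contracts it directly. The homotopy is linear over $C^\infty(\mathcal M)$, acting through jet prolongation, so it extends to all four complexes, Hochschild differentials included.

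This replaces both perturbation stages by the inversion of one triangular operator on functions. In the same coordinates the injections act coefficient by coefficient, which replaces the second stage.

There are three by-products:

- The theorem holds for connections with torsion.
- The projections are evaluation maps and respect $\wedge$, $\cup$ and $\iota$.
- For torsion-free connections our maps are exactly those of [LSX], so we obtain closed forms for their iterated perturbation series (§6).

### Borrowed ideas

For ungraded Lie algebroids, the description of fibrewise objects by base change to the jet algebra appears in Calaque–Van den Bergh [CV, §4.3] and Calaque–Rossi–Van den Bergh [CRV]. The description of polyjets as flat sections is in [CDH]. Contractions linear over a dg ring are used for Lie pairs in [Li]. Our operator $\kappa$ is Fedosov's $\delta^*$ up to sign, and we use it as in the classical proof of the Poincaré lemma.

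The proof takes only definitions from [LSX]. The one quoted theorem is the result of [LS] that is needed to define the Fedosov differential.

## 2. Definitions and statement

We work over $\mathbb R$ or $\mathbb C$. The Koszul sign rule and the summation convention are in force. Direct products and power series are taken degree by degree.

Let $(\mathcal M,Q)$ be a finite-dimensional $\mathbb Z$-graded dg manifold. Write $R$, $\mathfrak X$ and $\mathcal U(\mathfrak X)$ for its functions, vector fields and differential operators. In a chart $(x^1,\dots,x^n)$, put $\partial_i=\partial/\partial x^i$ and $Q=Q^i\partial_i$. We use the same letters for global and local sections. All maps below commute with restriction to open sets.

### The Fedosov dg Lie algebroid

Put
$$A^r=\Omega^r\big(\mathcal M,\widehat{\mathrm{Sym}}\,T^\vee_{\mathcal M}\big),\qquad A=\bigoplus_{r\ge0}A^r .$$
We call $r$ the *form degree*. In a chart, $A=R[[y]][\xi]$, where $y^i$ has degree $|x^i|$ and $\xi^i=dx^i$ has degree $|x^i|+1$. The Fedosov Lie algebroid $F$ consists of the vertical vector fields $a^i\,\partial/\partial y^i$ with $a^i\in A$.

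Let $\nabla$ be an affine connection on $\mathcal M$. Its formal exponential map
$$\mathrm{pbw}:\Gamma(\mathrm{Sym}\,T_{\mathcal M})\to\mathcal U(\mathfrak X)$$
is the identity on functions and vector fields, and is an isomorphism of filtered $R$-coalgebras [LS, Theorem 4.3]. It identifies the algebra $A^0$ with the $R$-dual of $\mathcal U(\mathfrak X)$. We write the pairing as $\langle P,a\rangle$. It is left $R$-linear in $P$, and
$$\langle 1,a\rangle=a|_{y=0},\qquad \langle\partial_i,a\rangle=\frac{\partial a}{\partial y^i}\Big|_{y=0}.$$

By definition [LSX, §3.1], the Fedosov differential $D$ is the covariant differential of the flat connection on $A^0$ given by
$$X\langle P,a\rangle=\langle XP,a\rangle+(-1)^{|X||P|}\langle P,D_Xa\rangle,\qquad X\in\mathfrak X. \tag{1}$$
It is a $y$-adically continuous derivation of $A$ of degree $1$. It squares to zero and extends the de Rham differential of $\mathcal M$. We call an element *flat* if it is killed by $D$, or by $[D,-]$ in the case of a vector field.

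The *flat lift* $\tau X$ of $X\in\mathfrak X$ is the flat element of $F$ of form degree $0$ that equals $X$ at $y=0$. Lemma 2 proves that it exists and is unique. It is denoted $\breve\tau_\natural(X)$ in [LSX]. The Fedosov dg Lie algebroid of $(\mathcal M,Q)$ is $(A,F)$ with the differential
$$\mathcal Q=D+\tau Q .$$

### The four complexes

Let $(S,\mathfrak g,q)$ be either $(R,\mathfrak X,Q)$ or $(A,F,\mathcal Q)$. Let $\mathcal U(\mathfrak g)$ be the enveloping algebra, so that $\mathcal U(F)$ consists of the vertical differential operators. Polyvector fields, polydifferential operators, forms and polyjets are, respectively,
$$\mathcal T(\mathfrak g)=\bigoplus_{p\ge0}\mathrm{Sym}_S^p(\mathfrak g[-1]),\qquad \mathcal D(\mathfrak g)=\bigoplus_{p\ge 0}\big(\mathcal U(\mathfrak g)[-1]\big)^{\otimes_S\,p},$$
$$\mathcal A(\mathfrak g)=\mathrm{Hom}_S(\mathcal T(\mathfrak g),S),\qquad \mathcal C(\mathfrak g)=\mathrm{Hom}_S(\mathcal D(\mathfrak g),S).$$
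In $\mathcal A(F)$ and $\mathcal C(F)$ we keep only the elements of bounded form degree, that is, those whose coefficients all lie in one $A^{\le r}$. This gives the total spaces of [LSX, §3.3]: $\bigoplus_r\bigoplus_p$ for $\mathcal T$ and $\mathcal D$, and $\bigoplus_r\prod_p$ for $\mathcal A$ and $\mathcal C$.

The derivation $q$ acts on $\mathfrak g$ by commutator, and on $\mathcal T$ and $\mathcal D$ by the Leibniz rule. Call this action $L_q$. The differential of $\mathcal T$ is $L_q$, and that of $\mathcal D$ is $L_q+d_H$. The Hochschild differential $d_H$ is the alternating sum of the maps that apply the coproduct to one factor or insert $1$ at one end. In particular, **$d_H$ is $S$-linear**, so both complexes are dg modules over $(S,q)$.

The complexes $\mathcal A$ and $\mathcal C$ carry the dual differentials $L_q$ and $L_q+b$. Sign conventions do not matter here: we use only that $d_H$ is a signed sum of the maps just listed and that $b$ is the transpose of such a sum. The calculus operations are recalled in §5.

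A *contraction* of a complex $(W,d)$ onto a complex $V$ consists of chain maps $\tau:V\to W$ and $\sigma:W\to V$, and a map $h:W\to W$ of degree $-1$, such that
$$\sigma\tau=1,\qquad dh+hd=1-\tau\sigma,\qquad \sigma h=0,\qquad h\tau=0,\qquad h^2=0 .$$

**Theorem 1.** *Let $(\mathcal M,Q)$ be a dg manifold with an affine connection. For each $V\in\{\mathcal T,\mathcal A,\mathcal D,\mathcal C\}$ there is a contraction $(\tau,\sigma,h)$ of $V(F)$ onto $V(\mathfrak X)$, with the following properties.*

*(a) The injections for $\mathcal T$ and $\mathcal A$ respect $\wedge$, the Schouten bracket, $\iota$, $L$ and $d$.*

*(b) The injections for $\mathcal D$ and $\mathcal C$ respect $\cup$, the Gerstenhaber bracket, $\iota$, $L$ and $B$.*

*(c) The projections respect $\wedge$, $\cup$ and $\iota$.*

For torsion-free connections, the existence of contractions satisfying (a) and (b) is the main theorem of [LSX]. Passing to cohomology gives their isomorphisms of Tamarkin–Tsygan calculi.

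## 3. Flat coordinates

Define the jet prolongation $\beta:R\to A^0$ by $\langle P,\beta f\rangle=Pf$. Then
$$\beta f=f+y^i\partial_if+O(y^2).$$
In a chart, put
$$u^i=\beta x^i-x^i=y^i+O(y^2).$$
By the formal inverse function theorem, $A=R[[u]][\xi]$. The derivations $e_i=\partial/\partial u^i$ form a commuting frame of $F$. They have form degree $0$ and agree with $\partial/\partial y^i$ at $y=0$.

**Lemma 2.** *The map $\beta$ is an algebra isomorphism onto the flat elements of $A^0$, and*
$$e_i\,\beta=\beta\,\partial_i. \tag{2}$$
*Each $X=X^i\partial_i$ has a unique flat lift, namely $\tau X=\beta(X^i)e_i$. The map $\tau$ preserves brackets, and*
$$\mathcal Q^2=0,\qquad \mathcal Q\beta=\beta Q,\qquad[\mathcal Q,\tau X]=\tau[Q,X]. \tag{3}$$

*Proof.* By (1), an element $a\in A^0$ is flat if and only if $\langle XP,a\rangle=X\langle P,a\rangle$ for all $X$ and $P$. By induction on the order of $P$, this is equivalent to $\langle P,a\rangle=P\langle1,a\rangle$ for all $P$. Thus $\beta f$ is the unique flat element with constant term $f$. The product $\beta f\cdot\beta g$ is flat with constant term $fg$, so $\beta$ is multiplicative. Likewise $\beta1=1$.

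We have $Du^i=-\xi^i$. In the coordinates $(x,u,\xi)$, therefore,
$$D=\xi^i\Big(\frac{\partial}{\partial x^i}-\frac{\partial}{\partial u^i}\Big),$$
and so $[D,e_i]=0$. Hence $e_i\beta f$ is flat. Its constant term is $\partial_if$, which proves (2).

Since $[D,e_i]=0$, a field $a^ie_i$ with $a^i\in A^0$ is flat exactly when all the $a^i$ are flat. This gives existence, uniqueness and the formula for $\tau X$. By uniqueness, the local lifts glue.

By (2), $\tau(X)\beta=\beta X$ and $[\tau X,\tau Y]=\tau[X,Y]$. Together with $D\beta=0$ and $[D,\tau X]=0$, these give (3). ∎

From now on **$A$ is a dg module over $(R,Q)$ through $\beta$**, and "$R$-linear" refers to this structure.

## 4. The contraction on functions

Define an algebra morphism $s:A\to R$ and a derivation $\kappa$ of $A$ of degree $-1$ by
$$s(a)=a\big|_{y=0,\ \xi^i=Q^i},\qquad \kappa=-y^i\frac{\partial}{\partial\xi^i}.$$
Thus $s$ is restriction to the graph of $Q$. The substitution makes sense because elements of $A$ are polynomial in $\xi$. Both maps are globally defined, since $y^i$, $\xi^i$ and $Q^i$ obey the same linear transformation rule. We have
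$$s\beta=1,\qquad\kappa\beta=0,\qquad s\kappa=0,\qquad\kappa^2=0. \tag{4}$$
Put
$$N=\mathcal Q\kappa+\kappa\mathcal Q,\qquad E=N+\beta s .$$

**Proposition 3.** *The operator $E$ is an automorphism of each $A^{\le r}$. With $h=\kappa E^{-1}$, the triple $(\beta,s,h)$ is an $R$-linear contraction of $(A,\mathcal Q)$ onto $(R,Q)$, and $h$ preserves each $A^{\le r}$.*

*Proof.* In a chart, put
$$v^i=\mathcal Qu^i=\beta(Q^i)-\xi^i .$$
Since $\beta(Q^i)\in A^0$, we have $A=R[[u]][v]$, and $A^{\le r}$ consists of the elements of degree at most $r$ in $v$.

The map $s$ kills $u^i$ and $v^i$ and fixes the coefficients. So $I=\ker s$ is the ideal generated by the $u^i$ and $v^i$. Give each of these generators weight $1$. Then $I^k$ consists of the series whose monomials all have weight at least $k$.

Since $\mathcal Qu^i=v^i$ and $\mathcal Qv^i=0$, the derivation $\mathcal Q$ preserves $I$, and hence $I^2$. Thus $A=\beta(R)\oplus I$ is a direct sum of complexes, and $s$ is a chain map.

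The operator $N$ is a derivation of degree $0$ that commutes with $\mathcal Q$ and $\kappa$. Since $\kappa(A)\subset I$, we have $N(A)\subset I$. On the generators,
$$Nu^i=\kappa v^i=y^i\equiv u^i,\qquad Nv^i=\mathcal QNu^i\equiv v^i\pmod{I^2}.$$
By the Leibniz rule, $N$ acts on $I^k/I^{k+1}$ as multiplication by $k$. So $E$ acts as $1$ on $A/I$, and as $k$ on $I^k/I^{k+1}$ for $k\ge1$.

The map $\mathcal Q$ raises form degree by at most one, and $\kappa$ lowers it by one. Hence $E$ preserves $A^{\le r}$. This space is the direct product of its weight components, and on it $E$ is triangular with diagonal entries $1,1,2,3,\dots$. Therefore $E$ is bijective on $A^{\le r}$. The local inverses are unique, so they glue.

By (3) and (4), $E$ commutes with $\mathcal Q$ and $\kappa$, and it satisfies $E\beta=\beta$ and $sE=s$. Consequently
$$\mathcal Qh+h\mathcal Q=NE^{-1}=1-\beta s,$$
$$h^2=\kappa^2E^{-2}=0,\qquad h\beta=\kappa\beta=0,\qquad sh=0 .$$

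Finally, $\kappa$ and $N$ are derivations that kill $\beta(R)$, so they are $R$-linear. The algebra morphisms $\beta$ and $s$ are $R$-linear as well. Hence so are $E$ and $h$. ∎

## 5. Proof of Theorem 1

### The contractions

By Lemma 2, the pair $(\beta,\tau)$ preserves products, module structures, brackets and the action of vector fields on functions. It therefore extends to an algebra morphism $\mathcal U(\mathfrak X)\to\mathcal U(F)$. Taking symmetric and tensor powers gives maps
$$\tau:V(\mathfrak X)\to V(F),\qquad V=\mathcal T,\ \mathcal D .$$
By (3), these intertwine $L_Q$ and $L_{\mathcal Q}$. The map on enveloping algebras preserves $1$ and the coproduct, because $\partial_i$ and $e_i$ are primitive. So $\tau$ also commutes with $d_H$.

In a chart, $V(\mathfrak X)$ has an $R$-basis consisting of monomials in the $\partial_i$, or of tensor products of such monomials. The map $\tau$ sends this basis to the corresponding $A$-basis of $V(F)$ formed from the $e_i$. Hence $a\otimes w\mapsto a\,\tau(w)$ is an isomorphism of dg $A$-modules:
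$$\mathcal T(F)\cong A\otimes_R\mathcal T(\mathfrak X),\qquad\mathcal D(F)\cong A\otimes_R\mathcal D(\mathfrak X). \tag{5}$$
Dualizing, and keeping the elements of bounded form degree, gives isomorphisms of complexes
$$\mathcal A(F)\cong\bigcup_r\mathrm{Hom}_R\big(\mathcal T(\mathfrak X),A^{\le r}\big),\qquad \mathcal C(F)\cong\bigcup_r\mathrm{Hom}_R\big(\mathcal D(\mathfrak X),A^{\le r}\big). \tag{6}$$

For any dg $R$-module $W$, the functors $-\otimes_RW$ and $\mathrm{Hom}_R(W,-)$ preserve sums and composites of $R$-linear maps, and commutators with the differential. They therefore take $R$-linear contractions to contractions. Apply them to Proposition 3. Since $h$ preserves each $A^{\le r}$, the Hom contractions restrict to the subcomplexes in (6).

This gives all four contractions. In the bases above and their duals, they have the same description:

> **The maps $\tau$, $\sigma$ and $h$ apply $\beta$, $s$ and $\kappa E^{-1}$, respectively, to each coefficient.**

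The identifications (5) and (6) do not depend on the chart, so these maps glue. They do not increase arity, order or form degree, so they preserve the stated spaces of global sections.

### The operations

The identities in (a), (b) and (c) are local. Let $(S,e_i)$ stand for either $(R,\partial_i)$ or $(A,\partial/\partial u^i)$. In both cases $S$ is a graded commutative algebra and the $e_i$ are commuting derivations.

Call an operation *universal* if it is given in both cases by the same formula of the following kind. Each output coefficient is a finite sum of products of iterated $e_i$-derivatives of input coefficients, with rational factors that depend only on indices and degrees. Sums and composites of universal operations are universal.

The map $\beta$ is an algebra morphism of degree $0$ and satisfies (2). Hence **$\tau$ respects every universal operation**. We now check that all the operations in the theorem are universal. Degree shifts and Koszul signs contribute the same factors in both cases, so we suppress the shifts and write $\pm$.

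**Products and interior products.** The operations $\wedge$ and $\cup$ multiply basis monomials. On forms and on polyjets, $\iota_\phi$ inserts $\phi$ into the first arguments. These operations are $S$-bilinear and have rational structure constants in our bases, so they are universal. They involve no derivatives of coefficients, so the algebra morphism $s$ respects them too. This proves (c).

**The other Cartan operations.** The Schouten bracket is determined by the Leibniz rule from $[e_i,e_j]=0$ and $[e_i,a]=e_i(a)$. The differential is $d=\theta^ie_i$, where $(\theta^i)$ is the dual frame and $e_i$ acts on coefficients. The Lie derivative is $L_\phi=\pm[d,\iota_\phi]$. All three are universal, which proves (a).

**The Gerstenhaber bracket.** This is a signed sum of insertions. An insertion applies an iterated coproduct to one factor of one operator, and multiplies the result by the other operator. If the other operator is a function, the factor acts on it instead. Insertions are computed from the rules
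$$\Delta(a\,e^J)=a\sum_{K\le J}\pm\binom JK e^K\otimes e^{J-K},\qquad e_i\,a=e_i(a)\pm a\,e_i ,$$
where $J$ and $K$ are multi-indices. So the bracket is universal.

**The operations $L$ and $B$ on polyjets.** We recall their definition [LSX, §2.4]. The jet algebra $\mathcal J=\mathrm{Hom}_S(\mathcal U(\mathfrak g),S)$ carries the Grothendieck connection, defined by formula (1). It also carries an action of $\mathcal U(\mathfrak g)$, defined by $\langle P,P'\cdot c\rangle=\langle PP',c\rangle$.

Evaluating the zeroth factor at $1$ identifies the Grothendieck-flat elements of $\mathcal J^{\hat\otimes(p+1)}$ with the space $\mathcal J^{\hat\otimes p}$ of $p$-polyjets. On these flat elements, $L$ and $B$ are given by the usual Hochschild formulas:
$$
\begin{aligned}
L_\phi(c_0\otimes\cdots\otimes c_p)={}&\sum_k\pm\,c_0\otimes\cdots\otimes\phi(c_{k+1},\dots,c_{k+m})\otimes\cdots\otimes c_p\\
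&+\sum_k\pm\,\phi(c_{k+1},\dots,c_p,c_0,\dots)\otimes\cdots\otimes c_k,\\
B(c_0\otimes\cdots\otimes c_p)={}&\sum_k\big(\pm\,1\otimes c_k\otimes\cdots\otimes c_{k-1}\ \pm\ c_k\otimes1\otimes c_{k+1}\otimes\cdots\otimes c_{k-1}\big).
\end{aligned}\tag{7}
$$
The indices in $B$ are cyclic, and $\phi=P_1\otimes\cdots\otimes P_m$ acts by $\phi(c_1,\dots,c_m)=\pm\prod_j(P_j\cdot c_j)$.

To write this in our frame, identify $\mathcal J$ with $S[[t^1,\dots,t^n]]$ by $\langle e^J,c\rangle=\partial_t^Jc|_{t=0}$. Let $e_i$ act on coefficients, and put $t\cdot e=t^ie_i$. By (1), the Grothendieck connection along $e_i$ is $e_i-\partial/\partial t^i$. By the Leibniz rule, the action of $\mathcal U(\mathfrak g)$ is
$$e_i\cdot c=\frac{\partial c}{\partial t^i},\qquad a\cdot c=\big(\exp(t\cdot e)a\big)\,c\qquad(a\in S). \tag{8}$$

We have $\mathcal J^{\hat\otimes(p+1)}=S[[t_0,\dots,t_p]]$, with one group of variables for each factor. The connection on it satisfies
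$$\Big(e_i-\sum_k\frac{\partial}{\partial t_k^i}\Big)\exp(t_0\cdot e)=-\exp(t_0\cdot e)\sum_k\frac{\partial}{\partial t_k^i}.$$
Its flat elements are therefore exactly the series
$$\tilde c=\exp(t_0\cdot e)\,c(t_1-t_0,\dots,t_p-t_0),\qquad c\in S[[t_1,\dots,t_p]].$$
The identification with polyjets is $\tilde c\mapsto\tilde c|_{t_0=0}=c$. Both this map and its inverse $c\mapsto\tilde c$ are universal. (In [LSX] the inverse is written with the coproduct and antipode of $\mathcal J$, and their formula for $B$ is the result of substituting it into (7).)

By (8), each term of (7) is a composite of operations of three kinds:

- differentiation with respect to the $t$'s;
- multiplication by $\exp(t_k\cdot e)a$, where $a$ is a coefficient of $\phi$;
- renaming or identifying groups of variables.

All three are universal, and hence so are $L$ and $B$. This proves (b) and completes the proof of Theorem 1. ∎

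## 6. Comparison with the original maps

This section is not needed for Theorem 1. It shows that we have recovered the particular contractions of [LSX].

**Proposition 4.** *If $\nabla$ is torsion-free, the four contractions above coincide with the contractions $(\tau',\sigma',h')$ constructed in [LSX].*

*Proof.* Let $(W,d)$ be one of the four Fedosov complexes. The construction in [LSX] starts from a projection $\sigma_0$ and a homotopy $h_0$. The projection is restriction to $y=\xi=0$. The homotopy acts as $\kappa/(r+l)$ on coefficients of form degree $r$ and degree $l$ in $y$, and as $0$ if $r=l=0$. These data are perturbed twice. The resulting injection $\tau'$ takes values in flat elements of form degree $0$ and satisfies $\sigma_0\tau'=1$.

*The injections agree.* In our bases $D$ acts only on coefficients. By Lemma 2, the flat elements of form degree $0$ are therefore exactly the image of $\tau$. So it suffices to show that $\sigma_0\tau=1$.

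On $\mathcal U(F)$, the definition of $\sigma_0$ reads $\langle\sigma_0U,a\rangle=(Ua)|_{y=\xi=0}$ for $a\in A^0$. Taking $U=\tau P$ and $a=\beta f$ gives $(\sigma_0\tau P)f=Pf$. Both $\sigma_0$ and $\tau$ respect wedge products, tensor products and the duality pairings. Hence $\sigma_0\tau=1$ on all four complexes, and $\tau'=\tau$.

*The homotopies have the same image.* Since $\kappa$ is $A^0$-linear, its action on coefficients is the same in the $y$-frame and in the $u$-frame. Each perturbation composes the homotopy on the right with an invertible operator. Therefore
$$\operatorname{im}h'=\operatorname{im}h_0=\kappa W=\operatorname{im}h .$$

*The contractions agree.* It follows that $h'h=0$ and $\sigma'h=0$. Thus
$$h'=h'(\tau\sigma+dh+hd)=h'dh=(1-\tau\sigma'-dh')h=h .$$
Then $\tau\sigma'=1-dh-hd=\tau\sigma$, so $\sigma'=\sigma$. ∎

In particular, the projections that [LSX] define by perturbation series are evaluation of coefficients at $y=0$, $\xi=Q$.
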